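\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cK}{\mathscr{K}}

\title{A variational principle for Brownian thick points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The points from which a planar Brownian path makes about $\alpha\log(1/\rho)$ excursions reaching distance~$\rho$ form a set of Hausdorff dimension $2-c^*\alpha$. The constant~$c^*$ was known only as a limit of discrete optimization problems. We show that it is the minimum of the ratio of an entropy rate to a crossing rate over a class of self-similar stationary processes. This answers a question of A\"id\'ekon, Qian and Zeitouni. We also prove that $0.65<c^*<0.711$. The previous bounds were $0.613\ldots$ and $0.754\ldots$
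\end{abstract}

\maketitle

\section{Introduction}

Run a planar Brownian motion from the origin until it leaves the unit disc. A point~$x$ is called \emph{$\alpha$-thick} if the number of excursions from~$x$ which reach distance~$\rho$ is equivalent to $\alpha\log(1/\rho)$ as $\rho\searrow0$. These points were introduced by Bass, Burdzy and Khoshnevisan~\cite{bbk}, who showed that their Hausdorff dimension is at most $2-\alpha/e$, and at least $2-\alpha$ if $\alpha<1/2$. The lower bound was extended to $\alpha<2$ in~\cite{ahs,jego}. When thickness is defined through occupation times, the dimension is exactly $2-\alpha$~\cite{dprz}. To find it for excursion counts is Problem~6 in the book of M\"orters and Peres~\cite{mp}.

Recently A\"id\'ekon, Qian and Zeitouni~\cite{aqz} proved that this dimension is $2-c^*\alpha$ for $\alpha\le2/c^*$, that there are no thicker points, and that
\[
0.613\ldots=2\log\frac e2\le c^*\le\sqrt5-1+\log\frac{\sqrt5-1}{2}=0.754\ldots
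\]
They obtain~$c^*$ as the limit of variational problems attached to multi-type branching processes which depend on four discretization parameters. They ask for an expression of~$c^*$ (\cite[Question~1]{aqz}) and, short of that, for a single variational problem which gives~$c^*$ with no passage to the limit (\cite[Question~2]{aqz}).

Here we answer the second question. We prove that
\[
c^*=\min_\nu\frac{h(\nu)}{a(\nu)}.
\]
In this formula $\nu$ runs over the stationary processes in $[0,1]$ which are similar to their traces on all the intervals $[0,r]$, $h(\nu)$ is the entropy rate relative to reflected Brownian motion, and $a(\nu)$ is the slope at $s=0$ of the rate of crossings from~$1$ to~$s$. The formula and its proof lead to estimates on both sides, and we get $0.65<c^*<0.711$. We do not obtain a closed form, so the first question remains open.

From~\cite{aqz} we use only the fact that the same constant governs a random walk on the binary tree. Changes of measure along a ray and truncated second moments are the usual tools of the subject~\cite{bbk,dprz,ahs,aqz}. Groups of excursions are already moved between scales in~\cite{aqz}, and averaging over scales to get a self-similar object is a device of Furstenberg~\cite{furstenberg}.

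\section{Notations and definitions}

\subsection*{Notations}

Throughout, $\gamma=\log2$. A \emph{path} is a continuous real function on an interval, and a \emph{walk} is a finite nearest-neighbour sequence of integers. To \emph{dilate} a path by~$r$ is to multiply space by~$r$ and time by~$r^2$. The \emph{skeleton} of a path is the walk formed by the successive distinct integers it visits. The skeleton of Brownian motion is simple random walk.

The \emph{trace} $X^{[t]}$ of a path or walk~$X$ at level~$t$ is obtained by deleting the portions lying above~$t$. If $X$ has law~$Q$, the law of $X^{[t]}$ is written $Q^{[t]}$. The trace of a Brownian motion or simple random walk reflected at a level above~$t$ is the same process reflected at~$t$. For $s<t$, $D(X;s,t)$ stands for the number of downcrossings of~$X$ from~$t$ to~$s$. It is nondecreasing in~$s$ and nonincreasing in~$t$.

We write $H(Q|P)$ for the relative entropy. If the negative part of~$F$ is $Q$-integrable, then
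\begin{equation}\label{ent}
Q(F)\le H(Q|P)+\log P(e^F),
\end{equation}
and $H(Q|P)$ is the least constant for which this holds for all bounded~$F$ (or all bounded continuous~$F$). For $0<\lambda\le1$ we also use the R\'enyi divergence
\[
H_\lambda(Q|P)=\lambda^{-1}\log Q\bigl((dQ/dP)^\lambda\bigr).
\]
Both quantities are additive for products and do not increase when a map is applied to the two measures. Moreover $H_\lambda$ is nondecreasing in~$\lambda$, and tends to~$H$ as $\lambda\searrow0$ if the density is bounded (see~\cite{renyi}).

\subsection*{Entropy rate and crossing rates}

Let $\Omega=C(\mathbb R,[0,1])$, with the topology of locally uniform convergence and the shifts~$\theta_u$. Let $\PP_x$ be the law of Brownian motion started from~$x$ and reflected at~$0$ and~$1$. If $\nu$ is a stationary probability on~$\Omega$, its \emph{entropy rate}~\cite{dv} is
\[
h(\nu)=\sup_{L>0}\frac1L\,H\Bigl(\nu\,\Big|\int\PP_x\,\nu(X_0\in dx)\Bigr)_{[0,L]},
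\]
where the subscript means that both laws are restricted to the time interval $[0,L]$. Let $\cF_L$ be the set of measurable functions~$F$ of $(X_u)_{0\le u\le L}$ which are bounded below and satisfy $\EE_xe^F\le1$ for all~$x$. On replacing $F$ by $F-\log\EE_{X_0}e^F$ in~\eqref{ent}, one sees that
\begin{equation}\label{dual}
h(\nu)=\sup\bigl\{\nu(F)/L\ ;\ L>0,\ F\in\cF_L\text{ bounded and continuous}\bigr\}.
\end{equation}

Let $0<s<t\le1$. A \emph{passage} from~$t$ to~$s$ is a portion of the path which begins at the first visit to~$t$ after a visit to~$s$, and ends at the next visit to~$s$. Let $d(s,t)$ be the mean number, under~$\nu$, of such passages ending in a unit interval of time. If $0<d(s,t)<\infty$, the law $\mu_{s,t}$ of a typical passage is defined by requiring that $d(s,t)\,\mu_{s,t}(f)$ be the mean of the sum of~$f$ over these passages. We set
\[
a(\nu)=\inf_{0<s<1}\frac{d(s,1)}{s}.
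\]

\begin{lemma}\label{passage}
Suppose that $h(\nu)<\infty$. Then $d(s,t)<\infty$, and if $d(s,t)>0$,
\[
d(s,t)\,H(\mu_{s,t}|W_{s,t})\le h(\nu),
\]
where $W_{s,t}$ is the law of Brownian motion started from~$t$, reflected at~$1$ and stopped at~$s$.
\end{lemma}

\begin{proof}
Call a passage inner if it ends before time~$L$ and begins after the first visit to~$s$ in $[0,L]$. All the passages ending in $[0,L]$ are inner, with at most one exception. Under~$\PP_x$ the number of inner passages has exponential moments, uniformly in~$x$. Hence $d(s,t)<\infty$ by~\eqref{ent}.

Let $f$ be bounded, with $W_{s,t}(e^f)=1$, and let $F$ be the sum of~$f$ over the inner passages. If we add to~$F$ the term due to a possible unfinished passage, its exponential has mean at most~$1$ under~$\PP_x$, by the strong Markov property. So $\EE_xe^F\le e^{\|f\|_\infty}$, and~\eqref{ent} gives
\[
L\,d(s,t)\,\mu_{s,t}(f)\le L\,h(\nu)+2\|f\|_\infty .
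\]
Divide by~$L$, let $L\to\infty$, and take the supremum over~$f$.
\end{proof}

\subsection*{Self-similar processes}

Let $0<r\le1$. If $X_0\le r$ and $X$ spends an infinite time below~$r$ in both directions, let $\Theta_rX\in\Omega$ be the trace $X^{[r]}$, with the same origin of time, dilated by~$1/r$. For a finite measure~$\nu$ set
\[
T_r\nu(\Phi)=r^{-3}\,\nu\bigl(\one_{\{X_0\le r\}}\,\Phi(\Theta_rX)\bigr).
\]
When $\nu$ is stationary this is well defined, by Poincar\'e recurrence. We say that a stationary probability~$\nu$ is \emph{self-similar} if $T_r\nu=\nu$ for all~$r$. In other words $\nu(X_0\le r)=r^3$, and the rescaled trace on $[0,r]$ has the law of the process itself. The set of self-similar~$\nu$ such that $h(\nu)<\infty$ and $a(\nu)>0$ is denoted by~$\cS$.

For instance, the stationary three-dimensional Bessel process reflected at~$1$ belongs to~$\cS$. For it $h=3/2$, $d(s,t)=3st/\bigl(2(t-s)\bigr)$ and $a=3/2$.

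\begin{lemma}\label{scaling}
Let $\nu\in\cS$ and $0<r\le1$. Then $d(rs,rt)=r\,d(s,t)$, and the image of $\mu_{rs,rt}^{[r]}$ by the dilation of ratio~$1/r$ is $\mu_{s,t}$. Moreover $d(s,1)/s$ is a nondecreasing function of~$s$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be bounded. Sum~$f$ over the dilated traces of the passages from~$rt$ to~$rs$ which end in $[0,u]$. By the ergodic theorem this sum, divided by~$u$, tends to an invariant limit~$\Lambda$. The proportion of time spent below~$r$ tends to~$p$, the conditional probability of $\{X_0\le r\}$ given the invariant $\sigma$-field, and $\Lambda=0$ where $p=0$. For the path $\Theta_rX$, the time average of~$f$ over the passages from~$t$ to~$s$ is $r^2\Lambda/p$. As $T_r\nu=\nu$, we get
\[
d(s,t)\,\mu_{s,t}(f)=r^{-3}\nu\bigl(\one_{\{X_0\le r\}}\,r^2\Lambda/p\bigr)=\nu(\Lambda)/r .
\]
This proves the first two assertions. The last one follows from $d(rs,1)\le d(rs,r)=r\,d(s,1)$.
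\end{proof}

\subsection*{Thick rays}

Consider the binary tree whose root has height~$1$, and give the root a parent of height~$0$. Let $S^n$ be simple random walk on the tree cut at height~$n$, started from the root and stopped at its parent. These walks are coupled so that $S^k$ is the trace of~$S^n$ for $k\le n$. If $u$ is a vertex or a ray, $u_k$ stands for its ancestor of height~$k$.

For a vertex~$u$ of height~$n$, let $Z_u$ be the trace of~$S^n$ on the ancestral line of~$u$. Its law~$P^n$ is that of simple random walk started from~$1$, reflected at~$n$ and stopped at~$0$, and $Z_u^{[k]}=Z_{u_k}$. The conditional law of~$Z_u$ given~$S^k$ depends only on $Z_{u_k}$. If $u_k\ne v_k$, then $Z_u$ and~$Z_v$ are conditionally independent given~$S^k$. For a ray~$\xi$, let $D(\xi,j)$ be the nonincreasing limit of $D(Z_{\xi_n};j,n)$ as $n\to\infty$.

The following statement is contained in~\cite[Theorem~1.6]{aqz}. Our heights and our counts differ by at most one unit from those of that paper, which does not affect it.

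\begin{theorem}[A\"id\'ekon, Qian and Zeitouni]\label{aqz}
Let $c^*$ be the constant of the planar problem and let $\alpha>0$. The set of rays~$\xi$ such that $\liminf_jD(\xi,j)/j>\alpha$ is nonempty with positive probability if $\alpha c^*<\gamma$, and is almost surely empty if $\alpha c^*>\gamma$.
\end{theorem}

\section{Results}

We first show that the law of a single passage yields an upper bound for~$c^*$. Let $R\ge4$ be an even integer, and let $W$ be the law of Brownian motion started from~$2$, reflected at~$R$ and stopped at~$1$. For a law~$\mu$ such that $H(\mu|W)<\infty$, set
\[
H_\mu(t)=H(\mu^{[t]}|W^{[t]}),\qquad
\cR(\mu)=\int_1^{R/2}\mu\bigl(D(\,\cdot\,;t,R)\bigr)\frac{dt}{t^2},
\]
and let $K=D(\,\cdot\,;R/2,R)$.

\begin{lemma}\label{blocks}
One has
\begin{equation}\label{blockineq}
c^*\,\cR(\mu)\le\int_1^{R/2}H_\mu(t)\,\frac{dt}{t^2}+\frac{2H_\mu(R)+8\mu(K)}{R}+3 .
\end{equation}
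\end{lemma}

\begin{proof}
Let $\mu_M$ be $\mu$ conditioned on $\{d\mu/dW\le M,\ K\le M\}$. The probability~$p$ of this event tends to~$1$ as $M\to\infty$. Since $\mu^{[t]}$ is a mixture of $\mu_M^{[t]}$ and of another law, with weights~$p$ and $1-p$,
\[
p\,H_{\mu_M}(t)\le H_\mu(t)-p\log p-(1-p)\log(1-p).
\]
Also $\mu(K)<\infty$ by~\eqref{ent}, and $D(\,\cdot\,;t,R)\le K$ for $t\le R/2$. So we may assume that $d\mu/dW$ and~$K$ are bounded.

For $0<\lambda\le1$ define a nondecreasing function by
\[
f_\lambda(t)=
\begin{cases}
0&\text{if }t\le1,\\
H_\lambda(\mu^{[t]}|W^{[t]})&\text{if }1<t\le R/2,\\
\lambda^{-1}\log\mu\bigl((d\mu/dW)^\lambda(32t/R)^{\lambda K}\bigr)&\text{if }t>R/2,
\end{cases}
\]
and let $\Gamma_\lambda=\int_1^\infty f_\lambda(t)\,t^{-2}dt+2\log4$. By dominated convergence, $\lim_{\lambda\to0}\Gamma_\lambda$ does not exceed the right-hand side of~\eqref{blockineq}. It is therefore enough to fix~$\lambda$ and $\delta>0$ with $\delta\Gamma_\lambda<\gamma$, and to show that $\delta\cR(\mu)c^*\le\gamma$. We may assume that $\cR(\mu)>0$.

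\medskip
\emph{Blocks.} Let $s\ge1$ and $N>m=Rs$ be integers. Take a path with law~$\mu$, dilate it by~$s$ and form its skeleton. Replace each of its~$K$ passages from~$m$ to~$m/2$ by an independent simple random walk from~$m$ to~$m/2$, reflected at~$N$ and conditioned to visit~$N$. We call the result a \emph{block} of base~$s$. With $W$ in place of~$\mu$ and with no conditioning, the same construction gives simple random walk from~$2s$ to~$s$ reflected at~$N$, which we call a free block.

We claim that, for $n\le N$, the divergence~$H_\lambda$ between the traces at level~$n$ of a block and of a free block is at most $f_\lambda(n/s)$. If $n\le m/2$ this is clear, because the replacement does not change the trace.

Let $n>m/2$ and $n'=\max(n,m)\le2n$. Consider one unconditioned inserted walk, and let $E$ be the event that it visits~$N$. Conditioning on~$E$ multiplies the law of its trace at level~$n'$ by
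\[
\rho=\PP(E\,|\,\text{trace})/\PP(E),\qquad\text{where }\PP(E)\ge m/(2N).
\]
If $n'\ge N/2$, then $\EE\rho^2\le1/\PP(E)\le4n'/m$. If $n'<N/2$, let $V$ be the number of visits of the trace to~$n'$. At each of them the walk reaches~$N$ before $n'-1$ with probability at most $2/N$, so $\rho\le4V/m$. With $l=n'-m/2$, the variable~$V$ is nonzero with probability $m/(2l)$, and is then geometric with mean~$l$. Hence $\EE V^2\le ml$ and $\EE\rho^2\le16n'/m$.

In both cases the trace of an inserted walk has divergence $H_\lambda\le H_1=\log\EE\rho^2\le\log(32n/m)$. The trace of the block is a function of the initial path and of the traces of the~$K$ inserted walks. The claim follows.

\medskip
\emph{Concatenation.} Put $s_0=1$ and $s_i=\lceil i/\delta\rceil$. For large~$N$, let $I$ be the last index with $Rs_I<N$. We define a law~$Q$, absolutely continuous with respect to~$P^N$, by joining independent pieces. For $i=1,\dots,I$, the walk first \emph{climbs} from $s_{i-1}$ to~$2s_i$, as a simple random walk conditioned to reach~$2s_i$ before $\lfloor s_{i-1}/2\rfloor$. It then performs a block of base~$s_i$. After the last block it runs freely until it hits~$0$. The probability of the event on which the $i$-th climb is conditioned tends to~$1/3$ as $i\to\infty$.

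Fix $n\le N$. The climbs and blocks whose index satisfies $\lfloor s_{i-1}/2\rfloor\ge n$ stay above~$n$. So $Q^{[n]}$ is unchanged if the walk runs freely instead of performing them. At most $2\delta n+O(1)$ indices remain. Now suppose that the remaining blocks and climbs are free as well, with the rule that a climb which hits its lower bound is stopped there and followed by a free walk. Then the concatenation has law~$P^N$. Since $s_i\ge i/\delta$ and $f_\lambda$ is nondecreasing, we obtain
\[
H_\lambda(Q^{[n]}|P^n)\le\sum_{i\ge1}f_\lambda(\delta n/i)+2\delta n\log4+O(1)\le\delta\Gamma_\lambda n+O(1),
\]
uniformly in~$N$. Let $M_n=dQ^{[n]}/dP^n$, and fix $\gamma'\in(\delta\Gamma_\lambda,\gamma)$. Markov's inequality for $M_n^\lambda$ gives a constant~$C$, independent of~$N$, such that
\begin{equation}\label{good1}
M_n(Z^{[n]})\le Ce^{\gamma'n}\quad\text{for all }n\le N
\end{equation}
holds with $Q$-probability at least~$3/4$.

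Next let $j<N/R$. If $2j/R\le s_i\le j$, the $i$-th block crosses from~$N$ to~$j$ as many times as its initial path crosses from~$R$ to~$j/s_i$. These numbers are independent and bounded. By convergence of Riemann sums, the sum of their means is $(\delta\cR(\mu)+o(1))j$ as $j\to\infty$. Let $0<\alpha<\delta\cR(\mu)$. By Hoeffding's inequality there is~$j_0$, independent of~$N$, such that
\begin{equation}\label{good2}
D(Z;j,N)\ge\alpha j\quad\text{for }j_0\le j<N/R
\end{equation}
holds with $Q$-probability at least~$3/4$.

\medskip
\emph{Second moment.} Let $G$ be the set of walks satisfying \eqref{good1} and~\eqref{good2}, and let $Y$ be the average of $(M_N\one_G)(Z_u)$ over the vertices~$u$ of height~$N$. Then $\EE Y=Q(G)\ge1/2$. Suppose that the last common ancestor of~$u$ and~$v$ has height $k<N$. Conditioning on $S^{k+1}$ and using~\eqref{good1}, we get
\[
\EE\bigl[(M_N\one_G)(Z_u)\,(M_N\one_G)(Z_v)\bigr]
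\le Ce^{\gamma'(k+1)}\,\EE M_{k+1}(Z_{v_{k+1}})=Ce^{\gamma'(k+1)}.
\]
Such pairs are in proportion~$2^{-k}$. For $u=v$ the bound is $Ce^{\gamma'N}$ and the proportion is $2^{1-N}$. As $\gamma'<\gamma$, $\EE Y^2$ is bounded, and so $\PP(Y>0)$ is bounded away from~$0$.

Thus, with positive probability, for infinitely many~$N$ there is a vertex of height~$N$ whose walk satisfies~\eqref{good2}. These vertices accumulate at some ray~$\xi$. By the monotonicity of~$D$, we have $D(\xi,j)\ge\alpha j$ for $j\ge j_0$. Theorem~\ref{aqz} now gives $\alpha c^*\le\gamma$, and we let $\alpha$ increase to $\delta\cR(\mu)$.
\end{proof}

In the other direction, thick rays produce a self-similar process.

\begin{lemma}\label{limit}
There exists $\nu\in\cS$ such that $h(\nu)\le c^*a(\nu)$.
\end{lemma}

\begin{proof}
Let $\alpha<\gamma/c^*$. By Theorem~\ref{aqz} there are~$C$ and $p>0$ such that, for every~$N$, with probability at least~$p$ some vertex~$u$ of height~$N$ satisfies $D(Z_u;j,N)\ge\alpha j-C$ for all $j<N$. Condition on this event and take the leftmost such~$u$. There are fewer than~$2^n$ possible ancestors~$u_n$. So the law of $Z_u^{[n]}$ has a density at most $2^n/p$ with respect to~$P^n$.

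Let $X$ be a Brownian motion started from~$1$, reflected at~$N$, stopped at~$0$, and conditioned to have skeleton~$Z_u$. Given the skeleton, the pieces of~$X$ corresponding to its steps are independent, and $X^{[t]}$ involves only the steps starting from levels at most~$\lceil t\rceil$. Hence the law of $X^{[t]}$ has a density at most $2^{t+2}/p$ with respect to that of the free motion.

We now let $\alpha=\alpha_N$ increase slowly enough to $\gamma/c^*$. For every large~$N$ we obtain a random path~$X$ with the following properties. For $1\le t\le N$, the entropy of $X^{[t]}$ relative to the free motion is at most $\gamma t+N^{1/4}$. For $0<s<N$, one has $D(X;s,N)\ge\alpha_Ns-N^{1/4}$.

Let $Y_t$ be $X^{[t]}$ dilated by~$1/t$, and let $\sigma_t$ be its lifetime. We extend~$Y_t$ by constants outside $[0,\sigma_t]$ and define finite measures on~$\Omega$ by
\[
\nu_t(\Phi)=\frac1t\,\EE\int_0^{\sigma_t}\Phi(\theta_uY_t)\,du,\qquad
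\nu^N=\frac2{\log N}\int_{\sqrt N}^N\nu_t\,\frac{dt}t .
\]
The hitting time of~$0$ has an exponential moment under~$\PP_x$, uniformly in~$x$. By~\eqref{ent}, the mass of~$\nu_t$ is therefore bounded by a constant~$C_1$ for $t\ge N^{1/4}$. A change of variable in the time integral shows that $T_r\nu_t=\nu_{rt}$ when $rt\ge1$. It follows that, for fixed $r$ and~$u$,
\begin{equation}\label{almost}
T_r\nu^N-\nu^N\to0\quad\text{and}\quad\theta_u\nu^N-\nu^N\to0
\end{equation}
in total variation. Below, $o(\cdot)$ refers to $N\to\infty$ and is uniform in $t\in[\sqrt N,N]$.

\medskip
\emph{Entropy and tightness.} Let $Y_t'$ be $Y_t$ continued after~$\sigma_t$ by an independent reflected Brownian motion. For $F\in\cF_L$, write
\[
\frac1L\int_0^{\sigma_t}F(\theta_uY'_t)\,du
=\frac1L\int_0^L\sum_{k\ge0}\one_{\{u+kL<\sigma_t\}}F(\theta_{u+kL}Y_t')\,du .
\]
If $Y_t'$ had law $\PP_{1/t}$, the exponential of each sum would have mean at most~$1$ by the Markov property. By Jensen's inequality, so would the exponential of the left-hand side. Thus~\eqref{ent} gives
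\begin{equation}\label{key}
\frac1t\,\EE\int_0^{\sigma_t}F(\theta_uY'_t)\,du\le L\gamma+o(1).
\end{equation}
For bounded~$F$ this implies $\nu_t(F)\le L\gamma+o(1)$.

Let $B$ be a set of paths on $[0,L]$ with $\sup_x\PP_x(B)\le e^{-\lambda}$. Taking $F=\lambda\one_B-\log2$, we get $\lambda\nu_t(B)\le L\gamma+C_1+o(1)$. Apply this to the sets on which the modulus of continuity is large. Together with~\eqref{almost}, it shows that $(\nu^N)$ is tight. Let $\nu$ be a weak limit along a subsequence. It is stationary, and
\begin{equation}\label{hbound}
\nu(F)\le L\gamma\quad\text{for all bounded continuous }F\in\cF_L .
\end{equation}

\medskip
\emph{Crossings.} Fix $0<s<1$. Let $J$ be the number of downcrossings from~$1$ to~$s$ of the path restricted to $[0,L]$. This is an upper semicontinuous function on~$\Omega$, and $\sup_x\EE_xe^{\lambda J}<\infty$ for every~$\lambda$. In particular $\EE J(Y_t)=o(t)$, by~\eqref{ent} with $\lambda$ arbitrarily large. At most $J(\theta_uY_t)+1$ downcrossings of~$Y_t$ end in $(u,u+L]$. Integrating in~$u$, we get
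\[
\nu_t(J+1)\ge\frac Lt\,\EE\bigl[D(X;st,t)-J(Y_t)\bigr]\ge\frac{L\gamma s}{c^*}-o(1).
\]
Given~$\lambda$, the function $\lambda J\one_{\{J>M\}}-\log2$ belongs to~$\cF_L$ for large~$M$. Since $J(\theta_uY_t)\le J(\theta_uY_t')$, inequality~\eqref{key} yields $\lambda\nu_t(J\one_{\{J>M\}})\le L\gamma+C_1+o(1)$. Passing to the limit with the bounded function $\min(J,M)$, and then letting $\lambda\to\infty$, we obtain $\nu(J)\ge L\gamma s/c^*-C_1$. As $L$ is arbitrary, the mean number under~$\nu$ of passages from~$1$ to~$s$ per unit time is at least $\gamma s/c^*$.

In particular $\nu\ne0$. By \eqref{dual} and~\eqref{hbound}, the probability $\bar\nu=\nu/\nu(\Omega)$ satisfies
\[
h(\bar\nu)\le\frac{\gamma}{\nu(\Omega)}\le c^*a(\bar\nu).
\]

\medskip
\emph{Self-similarity.} Fix~$r<1$. Since $h(\bar\nu)<\infty$, almost every path spends zero time at level~$r$, and $\nu(X_0=r)=0$. Let $X$ be such a path, for which $\Theta_rX$ is defined, and let $A_X(u)=\int_0^u\one_{\{X_v\le r\}}dv$. If $X_n\to X$, then $A_{X_n}\to A_X$ locally uniformly. From the identity $X^{[r]}\circ A_X=\min(X,r)$ it follows that $\Theta_rX_n\to\Theta_rX$, whenever the left-hand side is defined. So $T_r\nu^N\to T_r\nu$ along our subsequence, and $T_r\nu=\nu$ by~\eqref{almost}. Therefore $\bar\nu\in\cS$.
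\end{proof}

These two lemmas give the variational principle.

\begin{theorem}\label{main}
One has
\[
c^*=\min_{\nu\in\cS}\frac{h(\nu)}{a(\nu)} .
\]
\end{theorem}

\begin{proof}
In view of Lemma~\ref{limit}, it remains to show that $c^*a\le h$ for $\nu\in\cS$, where $a=a(\nu)$ and $h=h(\nu)$. Put $d_*=d(1/2,1)$, and let $\mu$ be $\mu_{1/R,2/R}$ dilated by~$R$. By Lemma~\ref{scaling}, $d(1/t,2/t)=2d_*/t$ for $t\ge2$, and $\mu^{[t]}$ is a dilation of $\mu_{1/t,2/t}$ for $2\le t\le R$. Lemma~\ref{passage} then gives
\[
H_\mu(t)\le\frac{h\max(t,2)}{2d_*}\qquad(1<t\le R).
\]
For $1\le t\le R/2$, each passage from~$1$ to~$t/R$ lies within one passage from $2/R$ to~$1/R$. Hence
\[
\mu\bigl(D(\,\cdot\,;t,R)\bigr)=\frac{d(t/R,1)}{2d_*/R}\ge\frac{at}{2d_*},\qquad\mu(K)=\frac R2 .
\]
Lemma~\ref{blocks} now reads $c^*a\log R\le h\log R+O(1)$, and we let $R\to\infty$.
\end{proof}

The Bessel process has ratio~$1$, which corresponds to the lower bound $2-\alpha$ for the dimension.

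\section{An example}

We now apply Lemma~\ref{blocks} to a Brownian motion whose drift depends on its running minimum. For $\kappa>0$ let $I_k=\int_1^\infty(y^2+\kappa)^{-k}dy$. We choose~$\kappa$ so that $I_2=(1+\kappa)^{-2}$. In terms of $u=\sqrt\kappa$ this equation is
\[
\frac{\arctan u}{u}=\frac{1+3u^2}{(1+u^2)^2}.
\]
At $u=1.824$ its two sides are $0.5862\ldots$ and $0.5865\ldots$, and at $u=1.83$ they are $0.5850\ldots$ and $0.5840\ldots$ So we can take $\sqrt\kappa$ between these two values. Then $I_2>1/19$ and
\[
\bar c:=4\kappa I_2=\frac{4\kappa}{(1+\kappa)^2}<0.711 .
\]
An integration by parts gives $4\kappa I_3=3I_2-(1+\kappa)^{-2}=2I_2$.

\begin{proposition}\label{upper}
One has $c^*\le\bar c$.
\end{proposition}

\begin{proof}
An \emph{ascent} from~$x_0$ is a solution of
\[
dX=dB+b\,du,\qquad b=\frac{2X}{X^2+\kappa m^2},\qquad X_0=x_0,
\]
stopped when it hits $1$ or~$R$. Here $B$ is a Brownian motion and $m$ is the running minimum of~$X$. The drift is bounded, so this is well defined by Girsanov's theorem.

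The law~$\mu$ is constructed as follows. We start with an ascent from~$2$. Each time an ascent ends at~$R$, we run a Brownian motion reflected at~$R$ until it hits~$R/2$, with $b=0$, and begin a new ascent from there. We stop on hitting~$1$. There are~$K$ ascents from~$R/2$. For $t\le R/2$, $D(X;t,R)$ is the number of those whose minimum is at most~$t$.

Consider the functions
\[
U(x,m)=\int_x^\infty\frac{m^2\,dy}{(y^2+\kappa m^2)^2},\qquad
V(x,m)=\frac{\bar c}m-\int_x^\infty\frac{2\,dy}{y^2+\kappa m^2}.
\]
One checks that
\[
\tfrac12U_{xx}+bU_x=0,\qquad\tfrac12V_{xx}+bV_x=\frac{b^2}{2x}.
\]
On the diagonal $x=m$ we have
\[
m^2U_m=2I_2-4\kappa I_3=0,\qquad m^2V_m=4\kappa I_2-\bar c=0 .
\]
By It\^o's formula, $U(X,m)$ and $V(X,m)-\int b^2/(2X)\,du$ are martingales during an ascent.

Let $p(t)$ be the probability that an ascent from~$R/2$ reaches $t\in[1,R/2]$. We have $U(m,m)=I_2/m$, and $0\le U(R,m)\le1/(12R)$ for $m\le R/2$. As $I_2>1/19$, optional stopping gives
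\[
\frac{5t}{12R}\le p(t)\le\frac{2t}R .
\]
It also shows that the first ascent reaches~$R$ with probability at least~$1/2$. Therefore
\begin{equation}\label{size}
\frac R4\le\mu(K)\le\frac{12R}5,\qquad
\cR(\mu)=\mu(K)\int_1^{R/2}p(t)\,\frac{dt}{t^2}\ge\frac1{10}\log\frac R2 .
\end{equation}

The second martingale shows that, for an ascent from~$x_0$ with final minimum~$m$,
\[
\EE\int\frac{b^2}{2X}\,du\le\bar c\,\EE\frac1m+\frac2{x_0}.
\]
On the other hand, $\cR(\mu)$ is the mean of the sum of $1/m-2/R$ over the ascents from~$R/2$. Summing over all ascents, we get
\begin{equation}\label{cost}
\cE:=\mu\Bigl(\int\frac{b^2}{2X}\,du\Bigr)\le\bar c\,\cR(\mu)+2+\frac{6\mu(K)}R .
\end{equation}

To bound $H_\mu(t)$, compare $\mu$ with the law obtained by using the drift $b\one_{\{X>t\}}$ instead of~$b$. By Tanaka's formula and a time change, the trace of that law at level~$t$ is $W^{[t]}$. So Girsanov's theorem gives
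\[
H_\mu(t)\le\frac12\,\mu\Bigl(\int b^2\one_{\{X\le t\}}\,du\Bigr),\qquad\text{whence}\qquad
\int_1^{R/2}H_\mu(t)\,\frac{dt}{t^2}\le\cE .
\]
Finally $bX\le2$, and the mean of $\int b\,du$ over an ascent is at most~$R$. By the Cauchy--Schwarz inequality,
\[
H_\mu(R)\le\frac12\,(2\cE)^{1/2}\bigl(2R(1+\mu(K))\bigr)^{1/2}=O(R\sqrt{\cE}).
\]
With \eqref{size} and~\eqref{cost}, Lemma~\ref{blocks} yields $c^*\cR(\mu)\le\bar c\,\cR(\mu)+O\bigl(\sqrt{\cR(\mu)}\bigr)$. Since $\cR(\mu)\to\infty$ as $R\to\infty$, the result follows.
\end{proof}

\section{A lower bound}

To bound $c^*$ from below, we estimate the entropy of $\nu\in\cS$ in terms of the single function $g(x)=d(x,1)$. By Lemma~\ref{scaling},
\[
d(s,t)=t\,g(s/t),\qquad\lim_{x\searrow0}g(x)/x=a(\nu).
\]
We write $\psi(u|v)=u\log(u/v)-u+v$, so that
\begin{equation}\label{psi}
\psi(u|v)=\sup_{\beta\in\mathbb R}\bigl(\beta u-(e^\beta-1)v\bigr)\ge0 .
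\end{equation}
The next proof decomposes a tree by the elder rule of persistent homology (see~\cite{curry}).

\begin{lemma}\label{bars}
Let $\nu\in\cS$. Then $g$ is convex, $g'$ is locally absolutely continuous on $(0,1)$, and
\[
h(\nu)\ge\int_0^1\Bigl[\psi\Bigl(g'\,\Big|\,\frac g{1-x}\Bigr)+\psi\Bigl(xg''\,\Big|\,\frac{2g}{(1-x)^2}\Bigr)\Bigr]dx .
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. For large~$n$ let $i_0=\lfloor\varepsilon n/2\rfloor$, and take a typical passage from $(i_0+1)/n$ to $i_0/n$. After dilation by~$n$, its skeleton is the contour of a plane tree with root at level $i_0+1$. The \emph{top} of a vertex is the highest level reached by the vertex or its descendants. The \emph{heir} of a vertex is its first child having the same top, and the other children are called \emph{secondary}. The \emph{rate} of a class of vertices is their mean number multiplied by $d(i_0/n,(i_0+1)/n)$.

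Write $d_{i,j}=d(i/n,j/n)$ and $d_{i,n+1}=0$. The rate of the vertices of level~$i$ with top at least~$j$ is $d_{i-1,j}$. So, for $i_0+2\le i\le j$, the secondary vertices of level~$i$ and top~$j$ have rate
\[
m_{i,j}=d_{i-1,j}-d_{i-1,j+1}-d_{i-2,j}+d_{i-2,j+1}.
\]
These numbers are nonnegative for all~$n$ and~$\varepsilon$. Hence the distribution $-\partial_s\partial_td$ is a positive measure on $\{0<s<t<1\}$. In the coordinates $(x,t)$, where $x=s/t$, it is $xg''(dx)\,dt$. Thus $g$ is convex. For $j<n$, $m_{i,j}$ is the mass of a square of the grid for this measure.

Under the Brownian law of Lemma~\ref{passage}, the tree is a Galton--Watson tree cut at level~$n$, in which a vertex has~$k$ children with probability $2^{-k-1}$. A vertex of level~$i$ has top at least~$j\le n$ with probability $1/(j-i+1)$. Let $\pi_{i,j}$ be the probability that its top equals~$j$. Given that the top is $j>i$, the children before the heir and those after it form two independent sequences of geometric length. In these sequences a child with top~$k$ has weight $\pi_{i+1,k}/2$, with $k<j$ in the first one and $k\le j$ in the second.

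Let $A,B\in C_c^\infty(0,1)$, and let $\chi\colon[0,1]\to[0,1]$ be smooth and vanish near~$0$. Set $\beta_{i,j}=\chi(j/n)B(i/j)$ for $j<n$, and $\beta_{i,n}=A(i/n)$. We take $\varepsilon$ so small that $\beta_{i,j}=0$ unless $i\ge\varepsilon n$ and $j-i\ge\varepsilon n$. Multiply the weight of each secondary vertex of level~$i$ and top~$j$ by $e^{\beta_{i,j}}$, and normalize the geometric sequences again. Since
\[
S_{i,j}:=\sum_{k\le j}\pi_{i+1,k}\bigl(e^{\beta_{i+1,k}}-1\bigr)=O(1/n),
\]
this defines a new law on trees for large~$n$. Its density is the product of the factors $e^{\beta_{i,j}}$ over the secondary vertices and of the factors $z_{i,j-1}z_{i,j}$ over all vertices of level~$i$ and top $j>i$, where
\[
z_{i,j}=1-\frac{S_{i,j}}{2-\sum_{k\le j}\pi_{i+1,k}} .
\]
If $j-i<\varepsilon n$, then $z_{i,j}=1$. Otherwise $\log z_{i,j}=-S_{i,j}+O(n^{-2})$, and the vertices concerned have total rate $O(n)$. Apply~\eqref{ent} to the logarithm of this density. By Lemma~\ref{passage},
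\[
h(\nu)\ge\sum_{i,j}\beta_{i,j}m_{i,j}
-\sum_{i,k}\pi_{i+1,k}\bigl(e^{\beta_{i+1,k}}-1\bigr)(d_{i-1,k}+d_{i-1,k+1})-O(1/n).
\]
Here $\pi_{i+1,k}=1/\bigl((k-i)(k-i+1)\bigr)$ for $k<n$, and $\pi_{i+1,n}=1/(n-i)$. Let $n\to\infty$, and then let $\chi$ increase to~$1$. We get
\[
h(\nu)\ge\int\Bigl[Ag'-(e^A-1)\frac g{1-x}\Bigr]dx+\int Bx\,g''(dx)-\int(e^B-1)\frac{2g}{(1-x)^2}\,dx .
\]
The supremum over~$B$ would be infinite if the measure~$g''$ had a singular part. So $g''$ is a function, and by~\eqref{psi} the supremum over~$A$ and~$B$ is the stated integral.
\end{proof}

\begin{proposition}\label{lower}
Let $p$ be an increasing $C^1$ function on $[1,\infty)$ such that $p(1)=0$ and $p'$ decays exponentially. If
\[
\cK(p):=\int_1^\infty z^2p'(z)^2\exp\Bigl(\int_1^zp^2\Bigr)dz<1,
\]
then $c^*\ge p(\infty)^2$.
\end{proposition}

\begin{proof}
Let $\nu\in\cS$, $a=a(\nu)$ and $c=p(\infty)^2$. Fix $y\in(\cK(p),1)$, put $\ell=(1-y)g(y)/y$, and consider
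\[
\Phi(x)=xg'\log\frac{(1-x)^2g'}{\ell}-xg'+\frac{2xg}{1-x}+g\log\frac{\ell}{(1-x)g}+g-\frac{g^2}\ell .
\]
Differentiation shows that the integrand in Lemma~\ref{bars} equals $\psi(xg''|2gg'/\ell)+\Phi'$. Since $g(0+)=0$ and $g'(0+)=a$, we have $\Phi(0+)=0$. With $\eta=(1-y)^2g'(y)/\ell$, we find
\[
\Phi(y)=\frac{\ell y}{(1-y)^2}\,\psi(\eta|1)+\frac{\ell y}{1-y}\log\frac1y\ge\ell y .
\]
Integrate over $(0,y)$ and set $f(x)=g(yx)$. This gives
\begin{equation}\label{reduced}
h(\nu)\ge\ell y+\int_0^1\psi\bigl(xf''\,\big|\,(f^2)'/\ell\bigr)\,dx,
\end{equation}
where $f$ is convex and $C^1$ on $[0,1]$, with $f(0)=0$ and $f'(0)=ya$.

Let $u(z)=\int_1^zp^2$, $\Psi(x)=xu(1/x)$ and $w(x)=e^{-u(1/x)}$. Then $\Psi(0+)=c$, $\Psi'$ is bounded, $\Psi(1)=\Psi'(1)=0$ and $w(1)=1$. Use~\eqref{psi} with $\beta=-u(1/x)$ and integrate by parts. The integral in~\eqref{reduced} is at least
\begin{align*}
\int_0^1\Bigl[-\Psi f''+(1-w)\frac{(f^2)'}\ell\Bigr]dx
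&=cya+\int_0^1\Bigl[\frac{w'f^2}\ell-\Psi''f\Bigr]dx\\
&\ge cya-\ell\int_0^1\frac{(\Psi'')^2}{4w'}\,dx .
\end{align*}
With $z=1/x$ we have $\Psi''=2z^3pp'$ and $w'=z^2p^2e^{-u}$, so the last integral equals $\cK(p)$. Therefore
\[
h(\nu)\ge cya+\ell\bigl(y-\cK(p)\bigr)\ge cya .
\]
Let $y\nearrow1$ and apply Theorem~\ref{main}.
\end{proof}

\begin{corollary}
One has $0.65<c^*<0.711$. In particular the critical thickness $2/c^*$ of planar Brownian motion lies between $2.81$ and $3.08$.
\end{corollary}

\begin{proof}
The upper bound is Proposition~\ref{upper}. For the lower one, take $p(z)=\sqrt c\,(1-e^{-k(z-1)})$ with $c=0.65$ and $k=1.17$, so that $\lambda:=c/k=5/9$. The substitution $v=e^{-k(z-1)}$ gives
\[
\cK(p)=ck\,e^{-3\lambda/2}\int_0^1\Bigl(1-\frac{\log v}k\Bigr)^2v^{1-\lambda}G(v)\,dv,
\qquad G(v)=e^{2\lambda v-\lambda v^2/2}.
\]
We have $G^{(4)}=\lambda^2(q^2-6q+3)G$, where $q=\lambda(2-v)^2$ lies in $[5/9,20/9]$. This is negative, so on $[0,1]$ the function~$G$ lies below its Taylor polynomial:
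\[
G(v)\le1+\frac{10}9v+\frac{55}{162}v^2-\frac{175}{2187}v^3 .
\]
Moreover
\[
\int_0^1\Bigl(1-\frac{\log v}k\Bigr)^2v^{s-1}\,dv=\frac1s+\frac2{ks^2}+\frac2{k^2s^3}.
\]
For $s=13/9$, $22/9$, $31/9$ and $40/9$, this equals $1.9964$, $0.7952$, $0.4702$ and $0.3282$ to within $10^{-4}$. As $ck\,e^{-5/6}<0.3306$, we get
\[
\cK(p)<0.3306\times3.014<0.997 .
\]
The inequality $\cK<1$ persists when $p$ is multiplied by a constant slightly larger than~$1$. Proposition~\ref{lower} then gives $c^*>0.65$.
\end{proof}

\end{document}
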